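# Localization Theorems for Independent Component Analysis of Spatiotemporal Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent component analysis (ICA) has been found numerically to extract localized modes from spatiotemporal chaos. We prove that it does so, without assuming that independent sources exist. For a bounded, homogeneous, exponentially mixing field observed with Gaussian noise of any fixed size, all but a vanishing fraction of the optimal basis vectors have bounded participation number. This holds for real and complex ICA and requires no weak coupling. It covers locally and nonlocally coupled complex Ginzburg-Landau oscillators with arbitrary parameters, at any fixed time after a random start. For weakly dependent fields, including stationary states of coupled chaotic maps, we determine the global optimum at every system size. It is unique, every basis vector is exponentially localized with an explicit leading profile, and in a homogeneous system the vectors are exact translates of one another.

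**Keywords:** coupled oscillators, spatiotemporal chaos, independent component analysis, localization, entropy power inequality

---

Any description of an extended chaotic pattern starts from a choice of basis, and one would like the data to make that choice. In a homogeneous system, principal component analysis (PCA) returns plane waves whatever the local structures are. ICA instead minimizes the mutual information among the expansion coefficients [1]. Asano and Nakao [2] applied it to simulations of coupled oscillators sampled at 128 points. They found basis vectors that were localized, with a few exceptions, and were nearly translates of one profile. For nonlocal coupling, the vectors also reproduced the power spectrum of the pattern. These findings were numerical and concerned local optima.

Similar localization occurs for natural images [3], but the available theory does not cover either case. Identifiability theorems assume that some linear transformation gives exactly independent [1] or pairwise mean-independent [4] coefficients. Preferred bases have been studied for special processes, namely single spikes [5] and stable autoregressions [6]. Ingrosso and Goldt [7] connected localization in neural networks with non-Gaussian statistics, using simulations and a reduced model. Lufkin, Saxe and Grant [8] derived early-time dynamics for one neuron, and left the different behavior of ICA for future study. I know of no proof that minimizing mutual information localizes the basis for a general class of dependent fields. One obstacle is that the residual mutual information can grow in proportion to the system size, so it is not a small parameter even at weak coupling.

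This letter proves localization at arbitrary coupling (Theorem 1), including for the complex ICA proposed as future work in [2]. It then determines the optimal basis at weak coupling (Theorem 2), bounds the mismatch of the spectra, and verifies the hypotheses for three deterministic models.

The first two models are the locally and nonlocally coupled complex Ginzburg-Landau equations (LCGL and NCGL) of [2], placed on a ring of length $L\Delta x$:

$$\partial_t z=z-(1+ic_2)|z|^2z+\mathcal Az, \tag{1}$$

$$\mathcal Az=D(1+ic_1)\partial_x^2z\qquad\text{or}\qquad \mathcal Az=K(1+ic_1)\Big(\tfrac\gamma2e^{-\gamma|\cdot|}*z-z\Big).$$

The parameters $c_1,c_2,K$ and $D,\gamma,\Delta x>0$ are arbitrary. The initial condition interpolates linearly between independent values $\xi_k$ at the points $k\Delta x$, each uniform on a fixed disc centered at $0$. At a fixed time $T$ we record either $|z(j\Delta x,T)|$ or $z(j\Delta x,T)$.

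The third model is a lattice of chaotic phase oscillators,

$$\theta_j\mapsto2\theta_j+KF_j(\theta)\bmod1,\qquad F_j(\theta)=\sum_kG_{jk}\sin2\pi(\theta_k-\theta_j+\alpha_0), \tag{2}$$

with $|G_{jk}|\le e^{-\nu|j-k|}$ and small $K$. We record a nonconstant Lipschitz function of each phase in the stationary state reached from Lebesgue-typical initial conditions.

In general, let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ have $n$ sites, and let $U=(U_j)$ be the recorded pattern with its mean subtracted. For $\mu>0$ put

$$\rho_{jk}=e^{-\mu|j-k|}(1+|j-k|)^{-d-1}.$$

Then $\sum_k\rho_{jk}\le C$ and $\sum_l\rho_{jl}\rho_{lk}\le C\rho_{jk}$. We assume three properties.

**(A)** $|U_j|\le M$ and $E|U_j|^2\ge1/M$.

**(B)** $E\,e^{w\cdot U}\le e^{M|w|^2}$ for all $w$, where $|w|$ is the Euclidean norm.

**(C)** If $f,g$ on $[-M,M]^\Lambda$ have Lipschitz constants $\ell_j(f),\ell_j(g)$ in coordinate $j$, then

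$$|\mathrm{Cov}(f(U),g(U))|\le M\sum_j\ell_j(f)\ell_j(g)+\varepsilon\sum_{j\ne k}\rho_{jk}\ell_j(f)\ell_k(g).$$

Conditions (B) and (C) are our meaning of spatial mixing. Condition (C) is a form of quasi-association [9], and $\varepsilon$ need not be small. Constants $C,c>0$ never depend on $n$.

The observed signal is $X=U+\sigma\zeta$, where $\zeta$ is independent standard Gaussian white noise and $\sigma>0$ is arbitrary but fixed. The noise keeps entropies finite even on a fractal attractor. It is isotropic, so it favors no direction.

Write $h$ for differential entropy and $H(w)=h(w\cdot X)$. The mutual information of $WX$ is

$$I(W)=\sum_iH(w_i)-\log|\det W|-h(X). \tag{3}$$

The rows $w_i$ of $W$ are the *filters*, and the columns $a_i$ of $W^{-1}$ are the *basis vectors*. We minimize over all invertible $W$. Scaling or permuting rows leaves $I$ unchanged. A minimizer exists because $H$ is continuous on the unit sphere and $-\log|\det W|$ diverges at singular matrices. Stationary points satisfy

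$$a_i=\nabla H(w_i). \tag{4}$$

As in [7, 8], localization is measured by the participation number

$$P(w)=\frac{|w|^4}{\sum_j|w(j)|^4}.$$

It equals $m$ for a vector spread evenly over $m$ sites. For unit vectors, $|w|_\infty^{-2}\le P(w)\le|w|_\infty^{-4}$.

For a variable $Y$ with density $p$, the score is $\psi=-p'/p$, the Fisher information is $\mathcal F(Y)=E\psi'(Y)$, and the negentropy is

$$J(Y)=\tfrac12\log(2\pi e\,\mathrm{Var}\,Y)-h(Y)\ge0.$$

It vanishes only for Gaussian $Y$. We use the following classical facts [10].

- The entropy power inequality states that $e^{2h(Y+Y')}\ge e^{2h(Y)}+e^{2h(Y')}$ for independent variables of finite entropy, with equality only if both are Gaussian.
- Stam's inequality states that $\mathcal F(Y)e^{2h(Y)}\ge2\pi e$.
- For an independent standard Gaussian $\zeta_0$, de Bruijn's identity gives $\partial h(V+s\zeta_0)/\partial(s^2)=\frac12\mathcal F(V+s\zeta_0)$. Also $\mathcal F(V+s\zeta_0)\le s^{-2}$.

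We begin with arbitrary coupling.

**Theorem 1.** *Consider translation-invariant fields with $L\to\infty$ that satisfy (A)–(C) with fixed constants. Suppose $I(W)\le\min I+o(n)$. Then for every sequence $P_n\to\infty$, however slow, only $o(n)$ filters have $P(w_i)\ge P_n$. If $W$ is a stationary point, in particular a global minimizer, the same holds for the basis vectors.*

*These statements also hold for complex ICA of a complex field whose law is invariant under a global phase rotation.*

Equivalently, for each $\beta>0$, a fraction at least $1-\beta$ of the vectors have participation number below a constant independent of $n$. It also follows that the Fourier basis exceeds the minimal mutual information by at least $cn$ for large $n$.

That widely spread filters have nearly Gaussian outputs is a familiar idea. We show that for bounded fields the converse holds too, and that any extensive set of such filters can be exchanged for better ones. Throughout, (B) ensures that moments converge whenever laws do.

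**Lemma 1.** *On a region $|w|\le R$, $1/R\le s\le R$, the function $h(w\cdot U+s\zeta_0)$ has derivatives up to order three bounded in Euclidean operator norm, uniformly in $n$. If $w\cdot U\to V$ in law and $s\to s_\infty$ within this region, it converges to $h(V+s_\infty\zeta_0)$.*

*Proof.* The density is $p(y)=E\,\phi_s(y-w\cdot U)$, where $\phi_s$ is the Gaussian kernel. Jensen's inequality and (B) give

$$e^{-C(1+y^2)}\le p(y)\le Ce^{-cy^2}.$$

Convergence in law gives pointwise convergence of $p$, so the entropies converge by dominated convergence.

Differentiating the kernel in $(w,s)$ along unit directions multiplies it by a polynomial in $(y-w\cdot U)/s$ and in projections $v\cdot U$ with $|v|\le1$. Hence each ratio $\partial^kp/p$ is the conditional expectation, given $w\cdot U+s\zeta_0=y$, of a polynomial in $\zeta_0$ and such projections. By Jensen's inequality and (B), all its moments under $p$ are uniformly bounded. Every derivative of $p\log p$ is $p$ times a polynomial in these ratios and $\log p$. Hölder's inequality finishes the proof. ∎

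Taking $s=\sigma|w|$ gives the same bounds for $H$ on every shell $1/R\le|w|\le R$. Let $p_w$ and $\psi_w$ be the density and score of $w\cdot X$. Differentiating $H(w)=-E\log p_w(w\cdot X)$ and using $\int\partial_wp_w=0$ gives

$$\nabla H(w)=E[\psi_w(w\cdot X)X],\qquad w\cdot\nabla H(w)=1. \tag{5}$$

The next lemma splits a filter into a core and a diffuse remainder, in the spirit of Lions' concentration-compactness method.

**Lemma 2.** *Take any sequence of fields satisfying (A)–(C) with fixed constants, and unit vectors $w$. Along a subsequence, $w=u+r$ with disjoint supports, and the following hold.*

*(i) $|r|_\infty\to0$ and $|u|\to b$, where $b=0$ exactly when $|w|_\infty\to0$.*

*(ii) If $u^N$ keeps the $N$ largest entries of $u$, then $|u-u^N|\to\eta_N$, and $\eta_N\to0$ as $N\to\infty$.*

*(iii) The pair $(u\cdot U,r\cdot U)$ converges in law to independent variables $(V,V')$. The variable $V'$ is Gaussian, possibly zero, and $\Pr(|V|>y)=O(e^{-\lambda y^2})$ for every $\lambda$.*

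*Proof.* Order the entries by decreasing modulus, padding with zeros. Pass to a subsequence on which the $k$th modulus $|w_{(k)}|$ tends to $b_k$ for each $k$. Choose $N_*\to\infty$ so slowly that $\sum_{k\le N_*}(|w_{(k)}|-b_k)^2\to0$, and let $u$ consist of the first $N_*$ entries. Then $|r|_\infty\le N_*^{-1/2}$. Statements (i) and (ii) follow, with $b^2=\sum_kb_k^2$ and $\eta_N^2=\sum_{k>N}b_k^2$.

By (B), we may assume that the pair converges in law. By (C),

$$|\mathrm{Cov}(e^{is\,u\cdot U},e^{it\,r\cdot U})|\le C|st|\big(\sqrt N|r|_\infty+|u-u^N|\big).$$

Taking the limit and then letting $N\to\infty$ proves independence. Since $|u^N\cdot U|\le M\sqrt N$, condition (B) gives

$$\Pr(|V|>y+M\sqrt N)\le2e^{-y^2/(4M\eta_N^2)}$$

for every $N$. This proves the tail bound.

For Gaussianity we use Bolthausen's argument [11]. Fix a radius $R$ and put

$$Y=r\cdot U,\qquad Y_j=\sum_{|k-j|\le R}r_kU_k,\qquad Q=\sum_jr_jU_jY_j,\qquad \chi(t)=Ee^{itY}.$$

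The expansion $e^{itY}=e^{it(Y-Y_j)}+itY_je^{itY}+O(t^2Y_j^2)$ gives

$$\chi'(t)=i\sum_jr_jE[U_je^{it(Y-Y_j)}]-tE[Qe^{itY}]+O_R(t^2|r|_\infty).$$

By (C), the first sum is $O(|t|e^{-\mu R})$, and $EQ=EY^2+O(e^{-\mu R})$. Also $\ell_j(Q)\le C_R|r_j||r|_\infty$, so $\mathrm{Var}\,Q\to0$. Taking the limit and then letting $R\to\infty$ shows that $\chi'(t)+t\,EY^2\chi(t)\to0$ locally uniformly. Integrating shows that $V'$ is Gaussian. ∎

**Lemma 3.** *In the setting of Theorem 1, let $w$ be a sequence of unit vectors. Then $J(w\cdot X)\to0$ if and only if $P(w)\to\infty$. Moreover, $P(\nabla H(w))\to\infty$ implies $P(w)\to\infty$.*

*Proof.* It suffices to consider subsequences as in Lemma 2. If $b=0$, the limit of $w\cdot X$ is Gaussian, and $J\to0$ by Lemma 1. Suppose $b>0$. We show that $J$ and $|\nabla H(w)|_\infty$ both stay away from zero. This suffices because $1\le|\nabla H(w)|\le C$.

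First, $V\ne0$. Otherwise $\mathrm{Var}(u\cdot U)\to0$, so $\mathrm{Cov}(u\cdot U,U_k)\to0$ uniformly in $k$. Translate the largest entry of $u$ to the origin. Take pointwise limits $u^\infty\in\ell^2(\mathbb Z^d)$ of $u$, and $\Sigma^\infty(k)$ of $E[U_0U_k]$. Then $u^\infty\ne0$ and $\Sigma^\infty*u^\infty=0$. The function $\Sigma^\infty$ decays exponentially and $\Sigma^\infty(0)\ge1/M$. Its Fourier transform is therefore analytic and nonzero almost everywhere. This forces $u^\infty=0$, a contradiction.

So $V$ is nondegenerate and has tails lighter than any Gaussian. Dividing characteristic functions shows that $V$ plus an independent Gaussian is not Gaussian either. By Lemma 1, $J(w\cdot X)$ has a positive limit.

Next let $v=\lim\mathrm{Var}(r\cdot X)$. For small $t$, Lemma 1 gives

$$H(w+tu)\to\log(1+t)+h(V+s_t\zeta_0),\qquad s_t^2=\sigma^2b^2+\frac v{(1+t)^2}.$$

The second derivatives in $t$ are uniformly bounded, so the first derivatives at $0$ converge. By de Bruijn's identity,

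$$u\cdot\nabla H(w)\to1-v\,\mathcal F(V+s_0\zeta_0)\ge\frac{\sigma^2b^2}{\sigma^2b^2+v}>0.$$

On the other hand, $|u\cdot\nabla H|\le\sqrt N|\nabla H|_\infty+C|u-u^N|$. Choosing $N$ large bounds $|\nabla H|_\infty$ from below. ∎

*Proof of Theorem 1.* Let $\Sigma=\mathrm{Cov}\,X$, and normalize the filters by $w_i^T\Sigma w_i=1$. Equation (3) becomes the known decomposition [12]

$$I(W)=\text{const}-\sum_iJ(w_i\cdot X)-\log|\det(W\Sigma^{1/2})|. \tag{6}$$

Suppose that, along a subsequence, the set $\mathcal S=\{i:P(w_i)\ge P_n\}$ has at least $\beta n$ elements. By Lemma 3, $\max_{i\in\mathcal S}J(w_i\cdot X)\to0$.

Let $\mathcal V$ be the $\Sigma$-orthogonal complement of the filters outside $\mathcal S$. Replace the filters in $\mathcal S$ by any $\Sigma$-orthonormal basis of $\mathcal V$. This cannot decrease the determinant in (6). Indeed, that determinant was at most the volume spanned by the retained filters, and it now equals that volume.

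We choose the new basis as follows. If $\Pi$ is the Euclidean projector onto a subspace of dimension at least $\beta n/2$, its trace shows that $\Pi_{jj}\ge\beta/2$ for some $j$. The unit vector $\Pi e_j/|\Pi e_j|$ has $j$th entry $\Pi_{jj}^{1/2}$, so its participation number is at most $4/\beta^2$. Pick such a vector in $\mathcal V$, pass to its $\Sigma$-orthogonal complement within $\mathcal V$, and repeat. This yields at least $\beta n/2$ vectors, which we complete to a basis arbitrarily.

By Lemma 3, for large $n$ each picked vector has negentropy at least some $c_\beta>0$. The exchange therefore lowers $I$ by at least $\beta c_\beta n/2-o(n)$, contrary to the hypothesis. This proves the claim for filters.

If $W$ is stationary, (4) and Lemma 3 show that $P(w_i)\to\infty$ uniformly over the indices with $P(a_i)\ge P_n$. By the claim for filters, there are $o(n)$ such indices.

In the complex case the noise is circular, (B) is read for $\mathrm{Re}(w\cdot U)$, and (C) is read on a product of discs. The log determinants in (3) and (6) acquire a factor 2, and (4) becomes $dH(w_i)[u]=2\,\mathrm{Re}(u\cdot a_i)$. Lemma 1 holds with the planar Gaussian kernel, and the proof of Lemma 2 applies to each real projection. Phase invariance makes every Gaussian limit circular, so $J$ is measured from the circular Gaussian. In Lemma 3, with variances taken per real coordinate, the limiting derivative is $2-v\mathcal F$ and $\mathcal F\le2/s_0^2$, so it is again positive. The exchange argument is unchanged, with Hermitian inner products. ∎

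We now turn to weak dependence, where the whole basis can be determined. Translation invariance is not needed, and $\Lambda$ may be any subset of the lattice, such as an observation window. Let $\psi_i$ be the score of $X_i$. For $i\ne j$ define

$$\Gamma_{ij}=E[\psi_i(X_i)X_j],\qquad \kappa_{ij}=\mathcal F(X_i)\,\mathrm{Var}\,X_j .$$

Let $\mathrm{dist}(v)$ be the distance from $v/|v|$ to the nearest $\pm e_k$.

**Theorem 2.** *There are $\varepsilon_0,C,c>0$, depending only on $d,\mu,M,\sigma$, such that (A)–(C) with $\varepsilon\le\varepsilon_0$ imply the following for every $n$.*

*(a) The global minimizer $W_*$ is unique up to the order and scale of its rows. It can be normalized to have unit diagonal and to satisfy*

$$|w_i(j)-\delta_{ij}|+|a_i(j)-\delta_{ij}|\le C\varepsilon\rho_{ij}.$$

*(b) For $j\ne i$,*

$$a_i(j)=\frac{\kappa_{ij}\Gamma_{ji}-\Gamma_{ij}}{\kappa_{ij}\kappa_{ji}-1}+O(\varepsilon^2\rho_{ij}). \tag{7}$$

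*(c) For every invertible matrix $B$ with rows $v_i$,*

$$I(BW_*)-I(W_*)\ge c\sum_i\mathrm{dist}(v_i)^2.$$

*(d) If the field is translation invariant, the $a_i$ are exact translates of one vector.*

If the field also has reflection symmetry, (7) reduces to $\Gamma_{ij}/(1+\kappa_{ij})$. To leading order, the tails of a basis vector thus trace the correlation between the score at its center and the surrounding field.

*Proof.* The one-site laws allowed by (A) form a compact set. On it $J(X_j)$ is continuous by Lemma 1, and positive because $U_j$ is bounded and nonconstant. Hence $J(X_j)\ge J_0>0$, and Stam's inequality gives $\kappa_{ij}\kappa_{ji}\ge e^{4J_0}>1$. Also $\kappa_{ij}\le C$.

On matrices $Z$ with zero diagonal, define

$$\|Z\|=\max_{i,j}|Z_{ij}|/\rho_{ij},\qquad(\mathcal LZ)_{ij}=\kappa_{ij}Z_{ij}+Z_{ji}.$$

The map $\mathcal L$ consists of the $2\times2$ stability blocks familiar from ICA of independent sources [13]. Their determinants are $\kappa_{ij}\kappa_{ji}-1\ge c$, so $\|\mathcal L^{-1}\|\le C$.

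*Step 1: a localized stationary point.* Let $W=1+Z$, with $\|Z\|\le\tau$ and $\varepsilon\le\tau\le1$, and let $w=w_i$. The variable $V=w\cdot U$ is uniformly bounded. With $s=\sigma|w|$,

$$\psi_w(y)=s^{-2}\big(y-\langle V\rangle_y\big),$$

where $\langle\cdot\rangle_y$ reweights the law of $U$ by $\exp[(yV-V^2/2)/s^2]$. Derivatives in $y$ produce cumulants of $V$ under this law, so $|\psi_w'|+|\psi_w''|\le C$. Along the segment from $e_i$ to $w$, both $V$ and $s$ change at rate $O(\tau)$. Differentiating the reweighted variance along this segment gives

$$|\psi_w'(y)-\psi_i'(y)|\le C\tau(1+|y|). \tag{8}$$

For $j\ne i$ put $Y'=w\cdot X-Z_{ij}X_j$. By (5) and Taylor's formula,

$$\partial_jH(w)=E[\psi_w(Y')X_j]+Z_{ij}E[\psi_w'(Y')X_j^2]+O(Z_{ij}^2).$$

The first expectation equals $\Gamma_{ij}+\mathrm{Cov}(f(U),U_j)$, where $f$ is the noise average of $\psi_w(Y')-\psi_i(X_i)$. Here $\ell_j(f)=0$ and $\ell_k(f)\le C\tau\rho_{ik}$ for all $k$, the case $k=i$ following from (8). So (C) bounds the covariance by $C\varepsilon\tau\rho_{ij}$. Likewise $|\Gamma_{ij}|\le C\varepsilon\rho_{ij}$.

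By (8), the second expectation is $E[\psi_i'(X_i)X_j^2]+O(\tau)$, which by (C) is $\kappa_{ij}+O(\tau)$. Therefore

$$\partial_jH(w_i)=\Gamma_{ij}+\kappa_{ij}Z_{ij}+O(\tau^2\rho_{ij}). \tag{9}$$

The second identity in (5) then gives $\partial_iH(w_i)=1+O(\tau^2)$. Thus, for $i\ne j$,

$$\mathcal N_{ij}(Z):=w_j\cdot\nabla H(w_i)=\Gamma_{ij}+(\mathcal LZ)_{ij}+O(\tau^2\rho_{ij}).$$

The continuous map $Z\mapsto Z-\mathcal L^{-1}\mathcal N(Z)$ sends the ball of radius $\tau$ into the ball of radius $C_0(\varepsilon+\tau^2)$, for some $C_0\ge1$. Take $\tau=2C_0\varepsilon$ with $4C_0^2\varepsilon\le1$. Brouwer's theorem gives a zero of $\mathcal N$ in this ball, and this zero satisfies $Z=-\mathcal L^{-1}\Gamma+O(\varepsilon^2)$.

Set $W_*=1+Z$. For small $\varepsilon$, the Neumann series gives $W_*^{-1}=1-Z+O(\varepsilon^2)$ in the same weighted norm. Hence $W_*$ satisfies (4) and the bound in (a). Inverting the blocks of $\mathcal L$ gives (7).

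*Step 2: an entropy inequality for the outputs.* Rescale the rows of $W_*$ to obtain $W_1$, such that every component of $Y=W_1X$ has entropy zero. We claim that

$$\mathcal G(v):=h(v\cdot Y)-\log|v|\ge c\,\mathrm{dist}(v)^2\qquad(v\ne0). \tag{10}$$

This is a strict entropy power inequality for the dependent variables $Y_i$. Inequalities of this form are assumed as a hypothesis in independent subspace analysis [14], and other dependent versions appear in [15].

Let $\tilde X=\tilde U+\sigma\zeta$ have independent components with the same marginals as $X$. The field $\tilde U$ satisfies (A)–(C) with $\varepsilon=0$ and a larger $M$, by (12) below. Put $\tilde Y_i=e^{-h(X_i)}\tilde X_i$, and define $\tilde{\mathcal G}$ as in (10).

Removing one site at a time and applying (C) gives Newman's type of estimate [9],

$$|Ee^{it\,w\cdot U}-Ee^{it\,w\cdot\tilde U}|\le C\varepsilon t^2|w|^2.$$

Along any sequence with $\varepsilon\to0$ and $|w|$ bounded, the two projections therefore have the same subsequential limits. Moreover, $W_1=\mathrm{diag}(e^{-h(X_i)})+O(\varepsilon)$ in operator norm. Lemma 1 now gives

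$$\sup_v|\mathcal G(v)-\tilde{\mathcal G}(v)|\le\omega(\varepsilon),$$

where $\omega(\varepsilon)\to0$ uniformly in $n$ and in the field. Both functions have bounded third derivatives near the unit sphere. Second differences with step $\omega^{1/3}$ show that their Hessians there differ by $O(\omega^{1/3})$.

Consider first directions near an axis $e_i$. Apply (9) to $\tilde X$, for which $\Gamma=0$. It shows that the Hessian of $\tilde{\mathcal G}$ at $e_i$, restricted to $e_i^\perp$, is diagonal with entries

$$\mathcal F(X_i)e^{2h(X_i)}\cdot e^{-2h(X_j)}\mathrm{Var}\,X_j-1\ \ge\ e^{2J_0}-1 .$$

We have $\mathcal G(e_i)=0$, and stationarity gives $\nabla\mathcal G(e_i)=0$ exactly. For small $\varepsilon$, Taylor's formula therefore gives $\mathcal G(e_i+u)\ge c|u|^2$ for $u\perp e_i$ and $|u|\le r_0$, with a uniform $r_0>0$. Since $\mathcal G$ is even and scale invariant, this proves (10) in a fixed cone around each axis.

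Outside these cones, $\tilde{\mathcal G}$ has a uniform positive lower bound. To see this, note that $\tilde{\mathcal G}\ge0$ by the entropy power inequality, and suppose $\tilde{\mathcal G}(v)\to0$ along a sequence of fields and unit vectors outside the cones. After passing to a subsequence there are two cases.

- If $|v|_\infty\to0$, Lemmas 1 and 2 give $J(v\cdot\tilde Y)\to0$. But $2\pi e\,\mathrm{Var}(v\cdot\tilde Y)=\sum_jv_j^2e^{2J(X_j)}\ge e^{2J_0}$. Hence $\liminf\tilde{\mathcal G}\ge J_0$, a contradiction.
- Otherwise the largest coordinate $v_k$ has modulus tending to a number in $(0,1)$. The entropy powers $e^{2h}$ of $v_k\tilde Y_k$ and of the remaining sum are $v_k^2$ and at least $1-v_k^2$, while that of the total tends to $1$. By Lemma 1, subsequential limits of these two independent variables attain equality in the entropy power inequality. They are therefore Gaussian, contradicting $J(\tilde Y_k)\ge J_0$.

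Once $\omega(\varepsilon)$ is less than half this lower bound, (10) holds everywhere.

*Step 3: global optimality.* For any invertible $B$ with rows $v_i$, equation (3) gives

$$I(BW_1)-I(W_1)=\sum_i\mathcal G(v_i)+\log\frac{\prod_i|v_i|}{|\det B|}.$$

The last term is nonnegative by Hadamard's inequality. Together with (10) this proves (c), because the diagonal rescaling from $W_1$ to $W_*$ changes $\mathrm{dist}$ only by a bounded factor. Uniqueness follows.

Finally, for a translation-invariant field, conjugating $W_*$ by a shift gives another minimizer with unit diagonal and off-diagonal entries of modulus below $1$. By uniqueness it equals $W_*$. This proves (d). ∎

The spectral observation of [2] can also be made precise. In case (d), suppose the data are $BX$ for an invertible convolution $B$, which may have a power-law spectrum. The optimal basis is then $Ba_i$, with coefficients $W_*X$. Their covariance is a multiple of the identity up to $O(\varepsilon)$ in operator norm. Each single basis vector therefore has the power spectrum of the data, up to normalization and a factor $1+O(\varepsilon)$ at every wave number.

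An averaged version needs neither mixing nor weak dependence.

**Proposition 1.** *Let $U$ be any bounded field. Let $W$ minimize $I$, with outputs of unit variance and negentropies $J_i$. Let $f_q$ be orthonormal eigenvectors of $\Sigma$ with eigenvalues $S(q)$, and put $r_q=\sum_i|f_q^*a_i|^2/S(q)$. Then*

$$\frac1n\sum_q(\log r_q)^2\le\frac1n\sum_i\big(e^{2J_i}-1\big). \tag{11}$$

For a homogeneous field, $r_q$ is the ratio of the summed spectrum of the basis to the spectrum of the data.

*Proof.* Let $b_i=\Sigma^{-1/2}a_i$. Replacing $w_i$ by the unit-variance filter $\Sigma^{-1}a_i/|b_i|$ multiplies the determinant by $|b_i|$. By (6) and minimality, $|b_i|\le e^{J_i}$.

The matrix $Q=\sum_ib_ib_i^T$ has inverse $\Sigma^{1/2}W^TW\Sigma^{1/2}$, whose trace is $n$. We have $r_q=f_q^*Qf_q$ and $1/r_q\le f_q^*Q^{-1}f_q$. Hence $\sum_q(r_q+1/r_q)\le\sum_ie^{2J_i}+n$. Now use $(\log r)^2\le r+1/r-2$. ∎

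It remains to check the hypotheses for the models.

**Proposition 2.** *For the LCGL and NCGL with any parameters and any fixed $T$, both the amplitude pattern and the complex pattern satisfy (A)–(C) uniformly in $L$, so Theorem 1 applies. For small $K$, the stationary state of (2) satisfies (A)–(C) with $\varepsilon=O(|K|)$ uniformly in $L$, so Theorem 2 applies.*

*Proof.* For a continuous function $f$ of variables $(\xi_\alpha)$, let $\delta_\alpha f$ be its largest change when only $\xi_\alpha$ changes. For a Gibbs field, the Dobrushin matrix $\mathsf C_{\alpha\beta}$ is the largest total-variation change in the conditional law of $\xi_\alpha$ caused by changing $\xi_\beta$. If its row and column sums are at most $1/2$, the estimates of Föllmer [16] and Külske [17] give

$$|\mathrm{Cov}(f,g)|\le C\sum_{\alpha,\beta}\delta_\alpha f\,\mathsf D_{\alpha\beta}\,\delta_\beta g,\qquad
\Pr(|f-Ef|>y)\le2\exp\Big(\frac{-cy^2}{\sum_\alpha(\delta_\alpha f)^2}\Big), \tag{12}$$

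where $\mathsf D=\sum_{p\ge0}\mathsf C^p$. For independent variables, these are the usual martingale bounds with $\mathsf D=1$.

*The Ginzburg-Landau equations.* Constants may now depend on $T$. We first bound $\|z\|_\infty$ on $[0,T]$ uniformly in $L$. For the NCGL this follows from $\partial_t|z|^2\le C\|z\|_\infty^2$.

For the LCGL we use a standard weighted energy estimate. With $m(x)=e^{-|x-x_0|}$, integration by parts gives

$$\frac d{dt}\int m|z|^2\le\Big[2+\frac D2(1+c_1^2)\Big]\int m|z|^2 .$$

So $\int|z|^2$ is bounded on every unit interval. The kernel of $e^{t\mathcal A}$ is bounded in modulus by $Ct^{-1/2}e^{-cx^2/t}$. Duhamel's formula with $|z|^3\le\|z\|_\infty|z|^2$ gives

$$\|z(t)\|_\infty\le C+C\int_0^t\big[1+(t-s)^{-1/2}\big]\|z(s)\|_\infty\,ds,$$

and Gronwall's inequality gives the bound.

The nonlinearity is therefore Lipschitz on the range of the solutions. For $t\le T$, the operator $e^{t\mathcal A}$ is bounded in the norm $\sup_xe^{\nu_0|x-k\Delta x|}|z(x)|$, where $\nu_0>0$ is fixed and $\nu_0<\gamma$ for the NCGL. Apply Gronwall's inequality to two solutions whose data differ only in $\xi_k$. It gives

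$$|\delta z(j\Delta x,T)|\le Ce^{-\nu_0\Delta x|j-k|}\,|\delta\xi_k|. \tag{13}$$

Together with (12), this proves (B) and (C) for $\mu<\nu_0\Delta x$.

For the variance in (A), the data $\xi\equiv0$ give $z=0$. Constant nonzero data give a uniform oscillation with amplitude $z_0>0$ at time $T$. By (13), confining a bounded number of the $\xi_k$ to small discs forces $|z(0,T)|<z_0/3$ in the first case, and $|z(0,T)|>2z_0/3$ in the second. Both events have probability bounded below, which proves (A). Translation and phase invariance are inherited from the initial law.

*The map lattice.* We use the space-time coding of Bunimovich and Sinai [18]. For $\xi\in\{0,1\}^{\Lambda\times\mathbb Z}$ and small $K$, the equations

$$2\theta(t)+KF(\theta(t))=\theta(t+1)+\xi(t)$$

have a unique bounded real solution, by contraction. The choices of $\xi(t)$ enumerate the $2^n$ inverse branches of (2). By the theory of expanding maps [19], the stationary state is the law of $\theta(0)\bmod1$ under the Gibbs measure on $\xi$ with formal energy $\sum_t\log\det[2+KF'(\theta(t))]$. Up to a constant, this energy is the sum over $(j,t)$ of

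$$\varphi_{(j,t)}=\big[\log\big(1+\tfrac K2F'(\theta(t))\big)\big]_{jj}.$$

Let $\bar F_{jk}=\sup|\partial_kF_j|$. Changing $\xi_k(s)$ does not affect times $t>s$. For $t\le s$,

$$\delta_{(k,s)}\theta_j(t)\le\big[(2-|K|\bar F)^{-(s-t+1)}\big]_{jk}\le C\big(\tfrac34\big)^{s-t}\big(\delta_{jk}+|K|e^{-\nu|j-k|/2}\big). \tag{14}$$

The second bound holds because $(2-|K|\bar F)^{-1}=\frac12+O(K)$ in the row-sum norm with weights $e^{\nu|j-k|/2}$.

The first and second derivatives of $F_j$ are summable with exponential weights. Differentiating the logarithmic series termwise thus gives $|\partial_l\varphi_{(j,t)}|\le C|K|e^{-\nu|j-l|/4}$. Combined with (14), this gives $\delta_\alpha\varphi_\beta\le C|K|e^{-\nu_1|\alpha-\beta|}$ for space-time sites $\alpha,\beta$ and some $\nu_1>0$. Consequently

$$\mathsf C_{\alpha\beta}\le C\sum_{\beta'}\min(\delta_\alpha\varphi_{\beta'},\delta_\beta\varphi_{\beta'})\le C|K|e^{-\nu_1|\alpha-\beta|/4}.$$

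For small $K$, (12) applies, and $\mathsf D-1$ is $O(K)$ with exponential decay. Inserting (14) proves (B) and (C). Every term linking two different spatial sites contains a factor $K$, so $\varepsilon=O(|K|)$.

Finally, each symbol has conditional probabilities $\frac12+O(K)$, and $\theta_j(0)=\sum_{t\ge0}2^{-t-1}\xi_j(t)+O(K)$. The law of $\theta_j$ therefore tends to the uniform law as $K\to0$, uniformly in $j$ and $L$. This proves (A). ∎

In conclusion, boundedness and spatial mixing are enough to make ICA localize almost all of its basis in a homogeneous system, for amplitudes and for complex fields alike. Boundedness cannot simply be dropped, since the Fourier basis has $I=0$ for a homogeneous Gaussian field. At weak dependence, the localized and translated basis is the unique global optimum at every system size.

The results have three limits. They concern the exact mutual information with fixed $\sigma>0$, and do not analyze the finite-sample infomax iteration of [2]. Theorem 1 shows that a fixed share of a typical vector's weight lies on a bounded number of sites, but it does not give the one-humped shape seen at strong coupling. For the Ginzburg-Landau equations the constants depend on $T$. Theorem 1 applies to their long-time turbulent states if those states satisfy (A)–(C), which is not proved here.
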